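\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\TAUT}{\textsc{Or-CNF Tautology}}
\newcommand{\Search}{\textsc{Search}}

\title{Solving Quantified Boolean Formulas with Few Existential Variables by Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluating a \emph{quantified Boolean formula} (QBF) is PSPACE-complete, and few natural parameters make it \emph{fixed-parameter tractable} (FPT). Eriksson et al.\ (IJCAI 2024) showed that a QBF whose matrix $\phi$ is in conjunctive normal form, with $k$ existential variables and clauses of size at most $d$, can be evaluated in time $(d2^k)^{\bigoh(d2^k)}|\phi|$. Their proof passes through an independent set problem, which is kernelized with the sunflower lemma.

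We give a short, self-contained proof in which one branching rule replaces the graph problem, the sunflowers and the kernel. The algorithm is deterministic, remains linear in $|\phi|$, and has the better running time $\bigoh((d+1)^{d2^k}2^k|\phi|)$.
\end{abstract}

\section{Introduction}

In the \emph{quantified Boolean formula} (QBF) problem we are asked for the truth value of a sentence $Q_1x_1\ldots Q_nx_n.\phi$, where each $Q_i$ is $\forall$ or $\exists$ and $\phi$ is propositional. When $\phi$ is in conjunctive normal form (CNF) the problem is called QBFSAT. It is the standard PSPACE-complete problem, and it resists many of the parameters that work for SAT. For instance, it stays PSPACE-complete at constant treewidth~\cite{AO14}, although bounding the number of quantifier alternations as well restores tractability~\cite{Chen04}. It is therefore of interest to find parameters that make QBFSAT \emph{fixed-parameter tractable} (FPT) with no bound on the alternations, and to understand why they do.

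Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki~\cite{ELOOPR24} found such a parameter: the number $k$ of existential variables plus the maximum clause size $d$. Their algorithm takes time $(d2^k)^{\bigoh(d2^k)}|\phi|$. It first eliminates the existential quantifiers, which leaves the question of whether a disjunction of $2^k$ formulas in $d$-CNF is a tautology. This question is translated into an independent set problem on a graph of clauses. The graph is shrunk to a kernel by repeated use of the sunflower lemma of Erd\H{o}s \& Rado~\cite{ER60}, and the kernel is searched exhaustively. The same authors later generalized the tractability result in their study of backdoors~\cite{ELOOPR26}, where the tautology algorithm also serves as a subroutine. Grigorjew \& Lampis~\cite{GL26} proved conditional lower bounds and gave a different algorithm, based on hitting sets and the probabilistic method, for the special case of two quantifier blocks.

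In this paper we keep the first step of Eriksson et al.\ and replace all the others by a bounded search tree. To refute a disjunction of $K$ formulas in $d$-CNF we must falsify one clause of each, so a solution involves at most $dK$ literals. Pick any clause $C$ that can still be falsified, from any formula that is not yet false. If falsifying $C$ is compatible with the unknown solution, then $C$ can take the place of the clause that the solution uses for this formula. If not, the solution makes one of the at most $d$ literals of $C$ true, and guessing which one reveals a new literal of the solution. Either way we make progress, so a tree with branching factor $d+1$ and depth $dK$ suffices.

The ingredients have well-known precedents. The elimination step is Lemma~1 of~\cite{ELOOPR24}. We reprove it in closed form, with annotated variables dual to those used by Janota \& Marques-Silva~\cite{JM15} for universal expansion. Branching on the literals of one clause goes back at least to Monien \& Speckenmeyer~\cite{MS85}. The principle that a greedy choice either works or exposes part of a solution is known as \emph{greedy localization}~\cite{CFJK04,DFRS04}, and it is also behind Monien's algorithm for long paths~\cite{Monien85}. Our contribution is the observation that a rule of this kind solves the tautology problem outright.

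After fixing notation (Section~\ref{sec:prelim}), we give the whole proof in Section~\ref{sec:alg}. It consists of two lemmas and uses no outside result. For fixed $d$ it lowers the dependence on $k$ from $2^{\bigoh(k2^k)}$ to $2^{\bigoh(2^k)}$. As a by-product, the bound $k^{\bigoh(k^{d-1})}$ of~\cite{GL26} for two quantifier blocks drops to $2^{\bigoh(k^{d-1})}$. Section~\ref{sec:qcsp} adapts the argument to arbitrary finite domains, and Section~\ref{sec:discussion} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Computational Complexity.}
A problem is FPT with respect to a parameter $p$ if a deterministic algorithm solves each instance $I$ in time $f(p)\cdot|I|^{\bigoh(1)}$, with $f$ computable. Running times refer to the usual random-access model.

\paragraph{Quantified Boolean Formulas.}
We write $\overline{\ell}$ for the negation of a literal $\ell$. A set of literals is \emph{consistent} if it contains no pair $\ell,\overline{\ell}$, that is, if some assignment makes all of its literals false. A \emph{clause} is a consistent set of literals, read as a disjunction. (An inconsistent disjunction is always true and can be discarded.) A \emph{$d$-CNF}, for $d\ge1$, is a set of clauses of size at most $d$, read as a conjunction. The empty clause is false and the empty CNF is true. Assigning a value to a variable deletes the clauses that become true and the literals that become false.

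A \emph{Q$d$-CNF} is a sentence $\Phi=\cQ.\phi$ with a quantifier prefix $\cQ$ and a $d$-CNF $\phi$. We measure its size by the length $|\phi|$ of $\phi$, since variables that do not occur in $\phi$ can be dropped from $\cQ$. Let $x$ be the first variable of $\cQ$, and let $\Phi[x=b]$ be the result of removing $x$ from $\cQ$ and assigning it the value $b$. If $x$ is universal, then $\Phi$ is false exactly when at least one of $\Phi[x=0]$ and $\Phi[x=1]$ is false. If $x$ is existential, then $\Phi$ is false exactly when both are.

\section{Algorithms for QBFSAT}\label{sec:alg}

Like Eriksson et al., we go through the following problem.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\TAUT}\\[3pt]
\textsc{Instance}: & A list $\phi_1,\dots,\phi_K$ of $d$-CNFs, which may share variables.\\
\textsc{Question}: & Does every assignment satisfy at least one $\phi_j$?
\end{tabular}}
\end{center}

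We call the list \emph{falsifiable} if the answer is no. The first lemma expresses that a QBF is false when the universal player has a strategy that defeats all $2^k$ sequences of existential moves.

\begin{lemma}\label{lem:expand}
Given a Q$d$-CNF $\Phi=\cQ.\phi$ with $k$ existential variables, one can compute in time $\bigoh(2^k|\phi|)$ a list of $2^k$ $d$-CNFs, each of length at most $|\phi|$, that is falsifiable if and only if $\Phi$ is false.
\end{lemma}

\begin{proof}
For each $a\in\{0,1\}^k$ we obtain a formula $\phi_a$ from $\phi$ in one pass. Assign $a_1,\dots,a_k$ to the existential variables, in prefix order. Replace each universal variable $y$ by the copy $y^{a_1\dots a_p}$, where $p$ is the number of existential variables that precede $y$. Let $L(\Phi)$ be the list of all $\phi_a$.

We prove the equivalence by induction on the length of $\cQ$. If $\cQ$ is empty, the list consists of the variable-free formula $\phi$, and the claim is clear. Otherwise let $x$ be the first variable of $\cQ$.
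\begin{itemize}
\item If $x$ is universal, then all $\phi_a$ use the same copy of $x$, and setting this copy to $b$ gives $L(\Phi[x=b])$. So $L(\Phi)$ is falsifiable if and only if $L(\Phi[x=0])$ or $L(\Phi[x=1])$ is.
\item If $x$ is existential, then the formulas $\phi_a$ with $a_1=b$ form $L(\Phi[x=b])$, with $b$ prepended to every superscript. The two halves share no variable, so $L(\Phi)$ is falsifiable if and only if both $L(\Phi[x=0])$ and $L(\Phi[x=1])$ are.
\end{itemize}
By the induction hypothesis, each case is exactly the condition for $\Phi$ to be false.
\end{proof}

It remains to solve \TAUT. We say that a set $T$ of literals \emph{covers} a CNF if some clause of the CNF is a subset of $T$. The following procedure takes a consistent set $T$, to be thought of as the literals made false so far, and a budget $t\ge0$. All choices in it are arbitrary.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
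$\Search(T,t)$
\begin{enumerate}
\item If $T$ covers every $\phi_j$, succeed.
\item Pick a formula $\phi_i$ that $T$ does not cover, and then a clause $C\in\phi_i$ with $T\cup C$ consistent. If $\phi_i$ has no such clause, or if $t=0$, fail.
\item Call $\Search(T\cup C,\,t-1)$, and call $\Search(T\cup\{\overline{\ell}\},\,t-1)$ for each $\ell\in C\setminus T$. Succeed if one of these calls does, and fail otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:search}
$\Search(\emptyset,dK)$ succeeds if and only if $\phi_1,\dots,\phi_K$ is falsifiable. It runs in time $\bigoh((d+1)^{dK}N)$, where $N$ is the total length of the list.
\end{lemma}

\begin{proof}
Every set passed on in step~3 is consistent. So if some call succeeds in step~1, we can make all literals of its set $T$ false, and this falsifies every $\phi_j$.

For the converse, define a \emph{witness} for $(T,t)$ to be a choice of clauses $C_1\in\phi_1,\dots,C_K\in\phi_K$ such that
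\[
S=T\cup C_1\cup\dots\cup C_K\ \text{ is consistent}
\qquad\text{and}\qquad
\sum_{j=1}^{K}|C_j\setminus T|\le t .
\]
If an assignment falsifies the list, then taking one false clause from each formula gives a witness for $(\emptyset,dK)$. We show by induction on $t$ that $\Search(T,t)$ succeeds whenever $(T,t)$ has a witness.

Suppose that the call does not succeed in step~1, and let $\phi_i$ be the formula picked in step~2. Then $C_i\not\subseteq T$, so $t\ge1$. Also $T\cup C_i\subseteq S$ is consistent, so step~3 is reached with some clause $C$. It suffices to find a witness for one of the recursive calls. Note that enlarging $T$ increases no term of the sum.
\begin{itemize}
\item \emph{$S\cup C$ is consistent.} Replace $C_i$ by $C$ and $T$ by $T\cup C$. The union stays within $S\cup C$, and the $i$th term of the sum drops from a positive number to zero. This gives a witness for $(T\cup C,t-1)$.
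\item \emph{$S\cup C$ is inconsistent.} Then $\overline{\ell}\in S$ for some $\ell\in C$. We have $\ell\notin T$ because $S$ is consistent, so step~3 makes the call for $\ell$. We have $\overline{\ell}\notin T$ because $T\cup C$ is consistent, so $\overline{\ell}\in C_j\setminus T$ for some $j$. Adding $\overline{\ell}$ to $T$ thus lowers the sum and leaves $S$ unchanged, and the same clauses are a witness for $(T\cup\{\overline{\ell}\},t-1)$.
\end{itemize}

The recursion tree has depth at most $dK$ and each node has at most $d+1$ children, so there are at most $2(d+1)^{dK}$ calls. We keep $T$ in an array indexed by the literals, which is updated on entering and leaving a call. Each call then takes time $\bigoh(N)$.
\end{proof}

The two lemmas give the main theorem of Eriksson et al.~\cite[Theorem~9]{ELOOPR24}, with a sharper bound.

\begin{theorem}\label{thm:main}
A Q$d$-CNF $\cQ.\phi$ with $k$ existential variables can be evaluated deterministically in time
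\[
\bigoh\bigl((d+1)^{d2^k}\,2^k\,|\phi|\bigr),
\]
and hence in time $(d2^k)^{\bigoh(d2^k)}|\phi|$. In particular, QBFSAT is FPT with respect to $k+d$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:search} to the list from Lemma~\ref{lem:expand}, for which $K=2^k$ and $N\le 2^k|\phi|$.
\end{proof}

This completes the proof, and what follows is not needed for it. With only two quantifier blocks, the list can be made much shorter by grouping clauses according to their existential literals, as in~\cite{GL26}.

\begin{corollary}\label{cor:two}
For each fixed $d\ge2$, a Q$d$-CNF $\forall Y\exists X.\phi$ with $|X|=k$ can be evaluated in time $2^{\bigoh(k^{d-1})}|\phi|$.
\end{corollary}

\begin{proof}
Let $\phi_0$ consist of the clauses with no universal literal. Every other clause has an existential part $B$ of size at most $d-1$, so at most $M=(2k+1)^{d-1}$ different parts occur. For each such $B$, let $\psi_B$ be the CNF formed by the universal parts of the clauses outside $\phi_0$ with existential part $B$.

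An assignment to $Y$ reduces $\phi$ to $\phi_0$ together with those $B$ for which it falsifies $\psi_B$. Adding clauses preserves unsatisfiability. Hence the sentence is false if and only if there is a set $\cB$ of parts such that $\phi_0\cup\cB$ is unsatisfiable and the list $(\psi_B)_{B\in\cB}$ is falsifiable. We try each of the at most $2^M$ sets $\cB$. The first condition is tested exhaustively in time $\bigoh(2^k|\phi|)$, and the second by Lemma~\ref{lem:search} in time $\bigoh((d+1)^{dM}|\phi|)$.
\end{proof}

\section{The QCSP Problem}\label{sec:qcsp}

In the \emph{quantified constraint satisfaction problem} (QCSP) each variable $x$ ranges over a finite nonempty domain $D_x$, and $\phi$ is a conjunction of constraints, each given by its allowed tuples. Eriksson et al.\ extend their theorem to QCSP through a binary encoding of the domains. The branching algorithm applies without one.

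\begin{theorem}
A QCSP instance $\cQ.\phi$ with $k$ existential variables, domains of size at most $q\ge2$ and constraints of arity at most $r\ge1$ can be evaluated in time $(rq)^{\bigoh(rq^k)}|\phi|$.
\end{theorem}

\begin{proof}
Take as literals the statements $x\ne v$ with $v\in D_x$, and call a set of literals consistent if it has at most one literal on each variable. As before, this means that all its literals can be false at once. Replace each constraint by at most $q^r$ clauses of size at most $r$, one for each assignment to its variables that violates it. The construction and proof of Lemma~\ref{lem:expand}, with $D_x$ in place of $\{0,1\}$, give a list of $K\le q^k$ formulas that is falsifiable exactly when the instance is false.

In step~3 of \Search, replace the sets $T\cup\{\overline{\ell}\}$ by the sets $T\cup\{x\ne w\}$, for every literal $x\ne v$ in $C\setminus T$ and every $w\in D_x\setminus\{v\}$. These sets are consistent: since $T\cup C$ is consistent, $T$ has no literal on such an $x$. In the proof of Lemma~\ref{lem:search} only the second case changes. Now $C$ contains some $x\ne v$ and $S$ contains $x\ne w$, for distinct $v$ and $w$. Neither literal is in $T$, because $S$ and $T\cup C$ are consistent. So the call on $T\cup\{x\ne w\}$ is made, and the same clauses are a witness for it.

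The tree has depth at most $rq^k$, and each node has at most $1+r(q-1)\le rq$ children. The list has length $\bigoh(rq^{r+k}|\phi|)$, and the bound follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the tractability of QBFSAT with few existential variables rests on two elementary facts. A false formula has a refuting strategy that is described by at most $d2^k$ literals, and branching on an arbitrary usable clause brings us closer to such a strategy. The longer route of~\cite{ELOOPR24} does yield one thing that ours does not, namely a kernel for the intermediate graph problem.

Grigorjew \& Lampis~\cite{GL26} showed that the exponential-time hypothesis excludes time $2^{2^{o(k)}}|\phi|^{\bigoh(1)}$ for $d=4$, and time $2^{o(k^{d-1})}|\phi|^{\bigoh(1)}$ for two quantifier blocks and $d\ge3$. Refutations of that hypothesis have recently been announced (see~\cite{KPSXZ26} for an account), so we make no claim of optimality. Our upper bounds are unconditional.

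One question concerns the dependence on $d$. A uniformly random assignment falsifies a falsifiable list with probability at least $2^{-dK}$, so \TAUT{} has a randomized algorithm with running time $\bigoh(2^{dK}N)$. Can a deterministic procedure as short as \Search{} achieve time $2^{\bigoh(dK)}N$?

\end{document}
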